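\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
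\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{A uniform local-global principle for isogenies\\ of non-simple and quaternionic abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lombardo and Verzobio conjectured that, over a given number field and for large $\ell$, every strong counterexample to the local-global principle for $\ell$-isogenies of abelian surfaces is geometrically isogenous to the square of a CM elliptic curve. We prove this for all surfaces that are geometrically non-simple or have potential quaternionic multiplication, with no hypothesis on ramification and with a bound depending only on the degree of the field. It follows that the conjecture holds whenever the geometric endomorphism algebra is not a totally real field. Over $\Q$, we show that the large primes at which such a surface can be a strong counterexample are exactly those congruent to $5$ modulo $8$ or to $7$ modulo $12$. For the remaining surfaces we obtain partial results.
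\end{abstract}

\section{Introduction}

Let $A$ be an abelian variety over a number field $K$ and let $\ell$ be a prime. If almost all reductions of $A$ admit a rational isogeny of degree $\ell$, one may ask whether $A$ does. The question is modelled on work of Katz \cite{Katz} on torsion points. For elliptic curves it was studied by Sutherland \cite{Sut}, and Anni \cite{Anni} bounded the exceptional primes in terms of $K$. For abelian surfaces, Banwait \cite{Ban} found counterexamples, and Lombardo and Verzobio \cite{LV} developed a general theory.

Following \cite{LV}, for an abelian surface $A/K$ we call $(A,\ell)$ a \textbf{strong counterexample} if almost all reductions of $A$ admit a rational $\ell$-isogeny although the Galois module $A[\ell]$ is irreducible. By Chebotarev's theorem, the local condition is equivalent to
\begin{center}
(E)\qquad every element of $\Gal(\Kbar/K)$ has an eigenvalue in $\F_\ell$ on $A[\ell]$.
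\end{center}
Twists of the square of a CM elliptic curve give strong counterexamples over $\Q$ for every prime $\ell>5$ with $\ell\equiv5\pmod 8$ \cite[Proposition 6.28]{LV}. They are expected to be the only source of large primes.

\begin{conjecture}[{\cite[Conjecture 2.2]{LV}}]\label{conj}
If $(A/K,\ell)$ is a strong counterexample and $\ell$ exceeds a constant depending only on $K$, then $A_{\Kbar}$ is isogenous to the square of a CM elliptic curve.
\end{conjecture}

The main theorem of Lombardo and Verzobio \cite[Theorem 6.1]{LV} concerns primes $\ell$ larger than both $2^9 3^3 5^2[K:\Q]+1$ and the absolute value of the discriminant of $K$. It excludes surfaces with CM by a quartic field. It also excludes real multiplication, quaternionic multiplication and squares of non-CM curves, \emph{provided that $\ell$ is unramified in a certain extension $K'/K$} over which $A$ acquires extra endomorphisms. The field $K'$ varies with $A$, so this does not give a uniform bound in any of these three cases. Products of two non-isogenous curves are treated when they split over $K$ \cite[Lemma 6.24]{LV}, which leaves out Weil restrictions.

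Our main result removes the ramification hypothesis for quaternionic multiplication and for squares, covers Weil restrictions, and removes the dependence on the discriminant of $K$.

\begin{theorem}\label{thm:main}
For every $d\ge1$ there is a constant $b(d)$ with the following property. Let $K$ be a number field of degree at most $d$, and let $A/K$ be an abelian surface such that $A_{\Kbar}$ is not simple or has quaternionic multiplication. If $\ell>b(d)$ and $(A,\ell)$ is a strong counterexample, then $A_{\Kbar}$ is isogenous to the square of a CM elliptic curve.
\end{theorem}

The constant does not depend on the quaternion algebra. We do not make it explicit. We also determine which primes arise from squares of CM curves, and obtain the following.

\begin{corollary}\label{cor:main}
Conjecture \ref{conj} holds for the abelian surfaces such that $\End(A_{\Kbar})\otimes\Q$ is neither $\Q$ nor a real quadratic field. For $\ell$ large in terms of $K$, such a surface can be a strong counterexample only if
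\[
\ell\equiv5\pmod 8\qquad\text{or}\qquad\ell\equiv7\pmod{12}.
\]
For $K=\Q$, every prime $\ell>5$ in these classes occurs.
\end{corollary}

We do not prove the whole conjecture. It remains open when $\End(A_{\Kbar})=\Z$, and when $A$ acquires real multiplication over a quadratic extension ramified above $\ell$. The next result gives restrictions that apply to these surfaces too.

\begin{theorem}\label{thm:rest}
Let $A/K$ be any abelian surface and let $\ell\ge7$. The pair $(A,\ell)$ is not a strong counterexample in either of the following cases:
\begin{enumerate}
\item $A$ has semistable reduction at some place $v\mid\ell$ whose ramification index $e$ over $\Q$ is odd and smaller than $(\ell-1)/2$;
\item $\ell\equiv3\pmod4$ is unramified in $K$, and $(\ell-1)/2$ is prime to $15$ and to the class number of $K(\sqrt{-\ell})$.
\end{enumerate}
\end{theorem}

Part (1) should be compared with \cite[Theorem 6.31]{LV}, which requires semistability at every place and a field $K$ without non-trivial unramified extensions. By part (2), there is no strong counterexample over $\Q$ when $\ell>11$ and $(\ell-1)/2$ is prime.

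\paragraph{Method and related work.} Theorem \ref{thm:main} reduces to showing that, over fields of bounded degree, a non-CM point of a modular or Shimura curve cannot carry two different $\Gamma_0(\ell)$-structures for large $\ell$ (Corollary \ref{cor:two}). This is a form of the split Cartan case of Serre's uniformity problem. For elliptic curves over $\Q$ that case is due to Bilu and Parent \cite{BP} (see also \cite{BPR}), and Le Fourn \cite{LF} treated $\Q$-curves over imaginary quadratic fields. Turcas \cite{Tur} deduces Serre uniformity in bounded degree from the Bombieri--Lang conjecture, and reports an announcement by Alp\"oge, without proofs, of both statements. We use neither, and prove what we need unconditionally.

The proof borrows several ideas. Passing to a quotient of rank zero of the Jacobian is Mazur's method \cite{Maz}, in the form used by Merel \cite{Mer}. Our height inequality is a uniform version of Mumford's \cite{Mum}. Parent \cite{Par} combined these two tools to bound the heights of quadratic points on $X_0(p)$. The use of isogeny estimates follows \cite{BP}, and the argument on trees in Corollary \ref{cor:two} follows Elkies \cite{Elk}. In place of formal immersions and Runge's method, we use two linear relations among Hecke operators. Theorem \ref{thm:main} does not depend on the classification of subgroups of $\GSp_4(\F_\ell)$ in \cite{LV}. Theorem \ref{thm:rest} does, including its computer-assisted appendix.

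\subsection{Notation}
We write $G_K=\Gal(\Kbar/K)$, and $\chi$ for the mod-$\ell$ cyclotomic character. The stable Faltings height of an abelian surface is denoted by $h$; we add an absolute constant to it so that $h\ge2$. Implied constants, and the positive constants denoted by $C$, are absolute unless a dependence is indicated. In estimates involving $N^\epsilon$ they may depend on $\epsilon$.

\subsection{Structure of the paper}
Section \ref{sec:prelim} introduces the curves and the two Hecke relations. Section \ref{sec:heights} proves the height inequality, and Section \ref{sec:points} applies it to points of bounded degree. The results on abelian surfaces are proved in Section \ref{sec:strong}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Shimura curves}
Let $B$ be an indefinite quaternion algebra over $\Q$ of discriminant $\Delta$, where $\Delta=1$ is allowed, and let $\OO\subset B$ be a maximal order. An \textbf{$\OO$-surface} is an abelian surface with an action of $\OO$. Over $\Qbar$, it is either isogenous to the square of a CM curve or has endomorphism ring $\OO$. In the second case we call it \textbf{non-CM}.

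Let $\ell\ge5$ be a prime not dividing $\Delta$ and put $N=\Delta\ell$. Let $Y/\Q$ be the coarse moduli curve of pairs $x=(A_x,C_x)$, where $A_x$ is an $\OO$-surface and $C_x\subset A_x[\ell]$ is an $\OO$-submodule of order $\ell^2$. Put $h(x)=h(A_x)$. Let $X$ be the smooth compactification of $Y$, with genus $g$ and Jacobian $J$. Thus $X=Y$ if $\Delta>1$, and $X=X_0(\ell)$ if $\Delta=1$. In Sections \ref{sec:prelim}--\ref{sec:points} we assume that $N$ is large.

The determinant of the Hodge bundle defines a $\Q$-line bundle $\LL$ on $X$, of class
\begin{equation}\label{eq:hodge}
\LL=K_X+\sum_z(1-1/e_z)\,z+(\text{cusps}).
\end{equation}
Here $z$ runs over the $O(N^\epsilon)$ elliptic points, of orders $e_z\in\{2,3\}$. We have
\[
\deg\LL=\varphi(\Delta)(\ell+1)/6\sim2g,\qquad N^{1-\epsilon}\ll g\ll N.
\]
Put $\xi=\LL/\deg\LL$ and $x^\circ=x-\xi\in J(\Qbar)\otimes\R$. By the Manin--Drinfeld theorem, $x^\circ=0$ if $x$ is a cusp. We write $\ip{\cdot}{\cdot}$ for the N\'eron--Tate pairing and $|\cdot|$ for its norm.

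\subsection{Hecke correspondences}
Let $\RR\subset\OO$ be an Eichler order of level $\ell$, so that $Y(\C)=B^\times\backslash\big((\C\setminus\R)\times\widehat B^\times/\widehat\RR^\times\big)$. For \emph{every} $n\ge1$ define
\[
T(n)[\tau,\beta]=\sum_\alpha[\tau,\beta\alpha],
\]
where $\alpha$ runs over the elements of $\widehat\RR$ with reduced norm in $n\widehat\Z^\times$, modulo right multiplication by $\widehat\RR^\times$. Let $w=\prod_{p\mid N}w_p$ be the product of the Atkin--Lehner involutions. These correspondences are defined over $\Q$ and equal to their transposes, and $w$ commutes with each $T(n)$. Each multiplies $\xi$ by its degree, so they commute with the linear extension of $x\mapsto x^\circ$.

The $T(n)$ are multiplicative in $n$. For $p\nmid N$ the $T(p^k)$ are the usual operators, and for $p\mid\Delta$ we have $T(p^k)=w_p^k$. At $\ell$, let $U$ be the usual operator of degree $\ell$ and put $U'=w_\ell Uw_\ell$. An element of $\RR\otimes\Z_\ell$ of non-zero norm is uniquely a power of a fixed generator of the radical times an element outside the radical. The latter is a unit or lies in the double coset of $\diag(1,\ell^k)$ or $\diag(\ell^k,1)$ for some $k\ge1$. Hence
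\begin{equation}\label{eq:euler}
\sum_{k\ge0}T(\ell^k)Z^k=(1-w_\ell Z)^{-1}\big((1-UZ)^{-1}+(1-U'Z)^{-1}-1\big).
\end{equation}
In particular $\deg T(n)\le2\sum_{j\mid n}j$. If $y$ occurs in $T(n)x$, there is an isogeny of degree $n^2$ between $A_x$ and $A_y$. Since $wx$ occurs in $T(N)x$, we get
\begin{equation}\label{eq:hecke-height}
h(y)\le h(x)+\log(nN)\qquad\text{for $y$ occurring in }T(n)x+T(n)wx.
\end{equation}

For non-CM points $x,y$, let $m(x,y)$ be the least $n$ such that $y$ occurs in $T(n)x$, or $\infty$ if there is none. This function is symmetric and Galois-invariant, and $m(x,z)$ divides $m(x,y)m(y,z)$ when the latter is finite.

\begin{lemma}\label{lem:m}
\begin{enumerate}
\item The multiplicity of $y$ in $T(n)x$ is $1$ if $n=m(x,y)k^2$ for some $k\ge1$, and $0$ otherwise.
\item Let $y_1,\dots,y_r$ be distinct non-CM points such that all $m(y_i,y_j)$ are finite and prime to $\ell$. The eigenvalues of the matrix $\big(m(y_i,y_j)^{-1/2}\big)_{i,j}$ are at least $4^{-r^2}$.
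\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=[\tau,\beta]$. The stabiliser of $\tau$ in $B^\times$ is $\Q^\times$, so $y=[\tau,\beta\alpha]$ determines $\alpha$ modulo $\Q^\times\widehat\RR^\times$. The rational numbers $q$ with $q\alpha\in\widehat\RR$ form a fractional ideal, which gives (1).

For (2), note that $B_p^\times/\Q_p^\times\OO_p^\times$ is the set of vertices of a tree: the Bruhat--Tits tree if $p\nmid\Delta$, and a single edge if $p\mid\Delta$. The $y_i$ give distinct points of the product of these sets over $p\ne\ell$, and the $p$-adic valuation of $m(y_i,y_j)$ is their distance in the $p$-th tree. For an edge $\varepsilon$ of that tree, let $\Pi_\varepsilon$ be the matrix whose $(i,j)$ entry is $0$ if $\varepsilon$ separates $y_i$ from $y_j$, and $1$ otherwise. Our matrix is the entrywise product of the matrices
\[
M_\varepsilon=p^{-1/2}\mathbf 1+(1-p^{-1/2})\Pi_\varepsilon,
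\]
where $\mathbf 1$ has all entries $1$. Both $\Pi_\varepsilon$ and $M_\varepsilon-\frac14\Pi_\varepsilon$ are positive semidefinite. Choose at most $r^2$ edges that separate all pairs. The entrywise product of the corresponding $\Pi_\varepsilon$ is the identity, and every $M_\varepsilon$ has unit diagonal. The claim follows from Schur's product theorem.
\end{proof}

\subsection{Two relations}
For $s>0$ put
\[
e(s)=\exp(-2\pi s/\sqrt N),\qquad\vartheta(s)=\sum_{k\ge1}e(k^2s),\qquad\vartheta(\infty)=0.
\]
Comparison with an integral, together with the term $k=1$, gives
\begin{equation}\label{eq:theta}
0\le\frac{N^{1/4}}{\sqrt{8s}}-\vartheta(s)\le1,\qquad\vartheta(s)\gg\frac{N^{1/4}}{\sqrt s}\,e(s).
\end{equation}
For fixed $t>0$ we also have
\begin{equation}\label{eq:degree}
\sum_ne(nt)\deg T(n)\log(nN)\ll_tN\log N.
\end{equation}

\begin{lemma}\label{lem:relations}
Let $t>0$. In the finite-dimensional algebra $\End(J)\otimes\R$:
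\begin{enumerate}
\item $\sum_{n\ge1}\big(t\,e(nt)\,T(n)+t^{-1}e(n/t)\,T(n)w\big)=0$;
\item $\sum_{n\ge1}n^{-1}\big(e(nt)\,T(n)-e(n/t)\,T(n)w\big)$ annihilates $J(\Q)\otimes\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Jacquet--Langlands correspondence, $H^0(X_\C,\Omega^1)$ is the sum of a line for each weight $2$ newform $f=\sum a_nq^n$ on $\Gamma_0(N)$ and a plane for each one on $\Gamma_0(\Delta)$. For $p\mid\Delta$, the involution $w_p$ acts by $a_p$, the negative of the classical Atkin--Lehner sign. These changes of sign cancel in $w$, because $\Delta$ has an even number of prime factors.

On a line we have $U=U'=-w_\ell=a_\ell$, and \eqref{eq:euler} equals $(1-a_\ell Z)^{-1}$. A plane has a basis $v$, $v'=w_\ell v$ with $Uv=a_\ell v-v'$ and $Uv'=\ell v$. So $U$ and $U'$ have trace $a_\ell$ and determinant $\ell$, and $U+U'=a_\ell+(\ell-1)w_\ell$. It follows that \eqref{eq:euler} equals $(1+\ell w_\ell Z)/(1-a_\ell Z+\ell Z^2)$.

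Thus there is a basis of common eigenvectors for $w$ and the $T(n)$. If the eigenvalues of one of them are $\varepsilon$ and $\lambda(n)$, then $F=\sum\lambda(n)q^n$ is either $f(\tau)$ or $f(\tau)\pm\ell f(\ell\tau)$, and $F(-1/(N\tau))=\varepsilon N\tau^2F(\tau)$. Taking $\tau=it/\sqrt N$ gives (1). Splitting the integral $L(F,1)=2\pi\int_0^\infty F(iy)\,dy$ at $t/\sqrt N$ shows that the eigenvalue of the operator in (2) is $L(F,1)$, which is a multiple of $L(f,1)$.

The isotypic factor of $J$ attached to the Galois orbit of $f$ is isogenous over $\Q$ to the modular abelian variety $A_f$ or to its square. By Kolyvagin and Logach\"ev \cite{KL}, $A_f(\Q)$ is finite if $L(f,1)\ne0$. This proves (2).
\end{proof}

\section{Heights on Shimura curves}\label{sec:heights}

The goal of this section is the following inequality.

\begin{proposition}\label{prop:mumford}
Let $x\in Y(\Qbar)$ be a non-CM point of degree at most $d$, and put $S=|x^\circ|^2$. If $N$ is large in terms of $d$, then $S>0$, and
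\[
\ip{x'^\circ}{y^\circ}\le C\,S\,\frac{\log(nN)}g
\]
for every conjugate $x'$ of $x$ and every $y\ne x'$ occurring in $T(n)x+T(n)wx$.
\end{proposition}

\subsection{Green functions}
For each place $p$ of $\Q$ we define a Green function $G_p(x,y)$ on pairs of distinct points of $Y(\C_p)$. At infinity and at the bad primes it is attached to the normalised curvature $\mu_p$ of $\LL$.

\emph{The place $\infty$.} Let $V_\infty=2\pi\deg\LL$ be the hyperbolic area of $Y(\C)$ and let $\mu_\infty$ be the hyperbolic probability measure. With $k_t$ the heat kernel of the orbifold $Y(\C)$, put
\[
G_\infty(x,y)=2\pi\int_0^\infty\big(k_t(x,y)-1/V_\infty\big)\,dt.
\]
If $\Delta>1$ put $I(x)=1$. If $\Delta=1$ put $I(x)=1+\operatorname{Im}\tau$, where $\tau$ represents the image of $x$ in the standard fundamental domain of $\SL_2(\Z)$.

\emph{Finite places.} The coarse moduli model of $X$ over $\Z$ is semistable, and smooth away from $N$. For $p\nmid N$, let $G_p\ge0$ be $\log p$ times the normalised intersection multiplicity. For $p\mid N$, let $\Gamma_p$ be the metrised dual graph of the geometric special fibre, and let $\mu_p$ be the probability measure on its vertices proportional to the degrees of $\LL$ on the components. Let $\gamma_p$ be the Green function of $(\Gamma_p,\mu_p)$, normalised to have mean zero. As in \cite{Zh}, $G_p(x,y)/\log p$ is the sum of a non-negative intersection multiplicity, computed on a regular semistable model over a finite extension, and of the value of $\gamma_p$ at the reductions of $x$ and $y$.

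We recall the shape of these graphs. The lengths $l_\varepsilon$ of the edges, and the integers $l_v$ below, are orders of unit groups of definite quaternion orders modulo $\pm1$. They are therefore at most $12$.
\begin{itemize}
\item The graph $\Gamma_\ell$ has two vertices, joined by one edge for each supersingular point \cite{DR,Buz}. By the mass formula, $\sum1/l_\varepsilon=\varphi(N)/12\asymp g$.
\item For $p\mid\Delta$, all components are rational, and $\Gamma_p$ is a bipartite quotient of the $(p+1)$-regular tree \cite{BC,Kur}. The stabilisers of vertices and edges have orders $l_v$ and $l_\varepsilon$. Put $c(v)=(p+1)/l_v$. By the mass formula,
\[
V_p:=\sum_vc(v)=\varphi(\Delta/p)(p+1)(\ell+1)/6\asymp g.
\]
The Laplacian on vertices is $c\cdot(1-P)$, where $P$ averages over the neighbours in the tree. Up to sign, the eigenvalues of $(p+1)P$ are those of a Brandt matrix. So the non-zero eigenvalues of $1-P$ are at least $1-2\sqrt p/(p+1)>1/20$.

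On the moduli stack over $\Z_p$, the square of $\LL$ is isomorphic to that of the dualising sheaf \cite[Theorem 1.1]{Yuan}. Hence $\LL$ has degree $p-1$ on every component of the special fibre of Drinfeld's upper half plane, and $\mu_p(v)=c(v)/V_p$.
\end{itemize}

We also need the canonical probability measures $\nu_p$. The measure $\nu_\infty$ is Arakelov's. For $p\mid N$, the measure $\nu_p$ is Zhang's admissible measure on $\Gamma_p$ \cite[\S3]{Zh}. It gives a vertex of genus $g_v$ the mass $g_v/g$, and each open edge a mass at most $1/g$. Put
\[
\phi_\infty(x)=\int G_\infty(x,\cdot)\,d\nu_\infty,\qquad\phi_p(x)=\log p\int\gamma_p(\bar x,\cdot)\,d\nu_p\quad(p\mid N),
\]
where $\bar x\in\Gamma_p$ is the reduction of $x$. Put $\phi_p=0$ at the other places.

\begin{lemma}\label{lem:green}
We have
\[
G_\infty(x,y)\ge-\frac Cg\log\big(NI(x)I(y)\big),\qquad\phi_\infty(x)\le\frac Cg\log\big(NI(x)\big).
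\]
For $p\mid N$, both $-G_p(x,y)$ and $\phi_p(x)$ are at most $Cg^{-1}\log N\log p$.
\end{lemma}

\begin{proof}
Consider a heat kernel $k_t\ge0$ on a space of volume $V$ with spectral gap at least $1/20$. Use positivity for $t\le T$ and the spectral expansion for $t\ge T$. For any $T\ge1$ this gives
\begin{equation}\label{eq:heat}
\int_0^\infty\big(k_t(a,b)-1/V\big)\,dt\ge-\frac TV-20\exp\Big(\frac{1-T}{20}\Big)\sqrt{k_1(a,a)k_1(b,b)}.
\end{equation}

\emph{The place $\infty$.} The gap is at least $3/16$, by Selberg's theorem and the Jacquet--Langlands correspondence. The number of elements of the Fuchsian group that move a lift of $x$ by at most $r$ is $O(I(x)\exp r)$. For $\Delta=1$ this is the standard count for $\SL_2(\Z)$. For $\Delta>1$ there are no parabolic elements, and traces are integers, so translation lengths are bounded below and elliptic elements have order at most $3$. Margulis's lemma then bounds the count by $3$ for a small absolute radius, and a packing argument gives the general case. Hence $k_1(x,x)\ll I(x)$. The first bound is \eqref{eq:heat} with $T=1+20\log(NI(x)I(y))$.

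For an orthonormal basis $(f_j)$ of weight $2$ cusp forms we have $\sum_j(\operatorname{Im}\tau)^2|f_j(\tau)|^2\ll1$. For $\Delta>1$ this follows from the mean value inequality and the count above; for $\Delta=1$ it is proved in \cite{JK}. Thus $\nu_\infty\le C\mu_\infty$. Since $G_\infty(x,\cdot)$ has mean zero for $\mu_\infty$, its positive and negative parts satisfy
\[
\phi_\infty(x)\le C\int G_\infty(x,\cdot)^+d\mu_\infty=C\int G_\infty(x,\cdot)^-d\mu_\infty.
\]
As $\int\log I\,d\mu_\infty\ll1$, the second bound follows from the first.

\emph{The primes $p\mid N$.} The measure $\mu_p$ is supported on vertices. So $\gamma_p(a,b)$ is the bilinear interpolation of its values at vertices, plus a term in $[0,l_\varepsilon/4]$ that occurs only if $a$ and $b$ lie in the same open edge $\varepsilon$. This term is non-negative and contributes $O(1/g)$ to an integral against $\nu_p$. It remains to treat the interpolated function.

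For $p=\ell$, the values at vertices are bounded in absolute value by the resistance $(\sum1/l_\varepsilon)^{-1}\ll1/g$, and we are done. For $p\mid\Delta$, they are given by the left side of \eqref{eq:heat}, where $k_t$ is the kernel of $\exp(-t(1-P))$ for the measure $c$. Since $k_1(v,v)\le1/c(v)\le4$, they are at least $-Cg^{-1}\log N$. Interpolation replaces $\nu_p$ by a measure on vertices whose mass at $v$ is at most $(p+1)/g\ll\mu_p(v)$. We conclude as at infinity.
\end{proof}

\subsection{Comparison of heights}
For distinct $x,y\in Y(\Qbar)$, let $i(x,y)$ be the sum over $p$ of the average of $G_p$ over the conjugates of the pair $(x,y)$. Define $\Phi(x)$ in the same way from the $\phi_p$. For divisors of degree zero with disjoint supports, N\'eron's formula reads $\ip D{D'}=-i(D,D')$; this fixes our normalisation of the pairing.

The average of $I$ over the conjugates of $x$ is $O(h(x))$, by the usual formula for the Faltings height of an elliptic curve. Lemma \ref{lem:green} and the concavity of the logarithm give
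\begin{equation}\label{eq:ibound}
i(x,y)\ge-\frac Cg\big(\log^2N+\log h(x)+\log h(y)\big),\qquad\Phi(x)\le\frac Cg\big(\log^2N+\log h(x)\big).
\end{equation}

\begin{lemma}\label{lem:compare}
There is a real number $c_X$ such that, for distinct $x,y\in Y(\Qbar)$,
\begin{equation}\label{eq:pairing}
\ip{x^\circ}{y^\circ}=\frac{h(x)+h(y)+2c_X}{\deg\LL}-i(x,y).
\end{equation}
Moreover, with $z$ running over the elliptic points,
\begin{equation}\label{eq:norm}
\frac{h(x)+c_X}{\deg\LL}\le\frac{|x^\circ|^2}g+\Phi(x)-\frac1{2g-2}\sum_z(1-1/e_z)\ip{x^\circ}{z^\circ}.
\end{equation}
\end{lemma}

\begin{proof}
Let $s$ be a rational section of a power $\LL^k$, without zeros or poles at the cusps, and put $\xi_s=\operatorname{div}(s)/(k\deg\LL)$. Give $\LL$ the Faltings metric at infinity and its integral structure at the finite places. The functions $-\log\|s\|_p$ and $G_p(\cdot,\operatorname{div}s)$ have the same singularities and curvature, and at infinity both are square-integrable. So they differ by a constant, which is zero for almost all $p$. Summing over $p$, we see that $i(x,\xi_s)-h(x)/\deg\LL$ is independent of $x$. N\'eron's formula for $x-\xi_s$ and $y-\xi_{s'}$ gives \eqref{eq:pairing} away from the divisors of $s$ and $s'$. Varying the sections gives it in general.

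Let $\kappa=K_X/(2g-2)$, and let $i_a$ be the admissible pairing, defined like $i$ but from the measures $\nu_p$. The Hodge index theorem and the adjunction formula for this pairing \cite[\S5]{Zh} give
\[
\ip{x-\kappa}{y-\kappa}+i_a(x,y)=\frac{|x-\kappa|^2+|y-\kappa|^2}{2g}-\frac{\omega_a^2}{4g(g-1)},
\]
where the admissible self-intersection $\omega_a^2$ is non-negative (\emph{loc.\ cit.}). Changing the measure in each Green function gives
\[
i_a(x,y)=i(x,y)-\Phi(x)-\Phi(y)+\mathcal E,
\]
where $\mathcal E\ge0$ is the sum of the energies of the measures $\nu_p-\mu_p$.

Put $\eta=\xi-\kappa$, so that $x-\kappa=x^\circ+\eta$. Substitute \eqref{eq:pairing} and separate the variables $x$ and $y$. We obtain
\[
\frac{h(x)+c_X}{\deg\LL}+\ip\eta{x^\circ}+\frac{|\eta|^2}2-\Phi(x)\le\frac{|x^\circ+\eta|^2}{2g}\le\frac{|x^\circ|^2+|\eta|^2}g.
\]
Since $g\ge2$, the terms in $|\eta|^2$ can be dropped. Finally, \eqref{eq:hodge} gives $(2g-2)\eta=\sum_z(1-1/e_z)z^\circ$.
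\end{proof}

\begin{lemma}\label{lem:MW}
There is an absolute constant $\delta>0$ such that $h(x)\gg_dN^\delta$ for every non-CM point $x\in Y(\Qbar)$ of degree at most $d$.
\end{lemma}

\begin{proof}
The pair $(A_x,C_x)$ has a model over a field of degree $O(d)$, and every $\OO$-surface has a principal polarisation whose Rosati involution preserves $\OO$. Masser and W\"ustholz bound two quantities by $O_d(h(x)^C)$: the discriminant of $\End(A_x)$ for the Rosati form \cite{MW2}, and the least degree of an isogeny $A_x\to A_x/C_x$ \cite{MW1}. The first is a constant multiple of $\Delta^2$.

The second is divisible by $\ell$. Otherwise there would be an isogeny $A_x/C_x\to A_x$ of degree prime to $\ell$, hence an element of $\End(A_x)=\OO$ with kernel $C_x$ on $A_x[\ell]$. The annihilator of $C_x$ would then be a non-zero proper two-sided ideal of $\OO/\ell\OO\cong M_2(\F_\ell)$.
\end{proof}

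\begin{proof}[Proof of Proposition \ref{prop:mumford}]
Let $y,z\in Y(\Qbar)$, and let $z'\ne y$ occur in $T(n)z+T(n)wz$. By \eqref{eq:hecke-height}, \eqref{eq:ibound} and \eqref{eq:pairing},
\begin{equation}\label{eq:upper}
\ip{y^\circ}{z'^\circ}\le\frac{2c_X}{\deg\LL}+\frac Cg\big(h(y)+h(z)+\log^2N+\log n\big).
\end{equation}
Lemma \ref{lem:relations}(1) with $t=1$ gives
\begin{equation}\label{eq:average}
\sum_ne(n)\sum_{z'\in T(n)z+T(n)wz}\ip{y^\circ}{z'^\circ}=0,
\end{equation}
where points are counted with multiplicity. If $A_y$ and $A_z$ are not isogenous, \eqref{eq:upper} applies to every term. We use this twice.

First, let $r$ be a prime factor of $N+1$. All primes dividing $N$ ramify in $\Q(\sqrt{-N})$ and in $\Q(\sqrt{-rN})$, so the maximal orders of both fields embed in $\RR$. Let $y,z$ be corresponding CM points. Their surfaces are not isogenous, and each is a product of two elliptic curves with CM by the maximal order. The Chowla--Selberg formula and Siegel's theorem give $h(y),h(z)\ll N^\epsilon$. The weighted mean of $\log n$ in \eqref{eq:average} is $O(\log N)$. Therefore
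\[
c_X\ge-O(N^\epsilon).
\]
Put $\mathfrak h=h(x)+\max(c_X,0)$. By Lemma \ref{lem:MW}, as $N\to\infty$ with $d$ fixed we have
\[
h(x)+c_X=(1+o(1))\mathfrak h,\qquad\log^2N+\log h(x)=o(\mathfrak h).
\]

Second, take $y=x$ and let $z$ be an elliptic point. Then $h(z)\ll1$, as $A_z$ is a product of curves with CM by $\Z[i]$ or $\Z[\zeta_3]$. The point $z$ occurs in every $T(k^2)z$. Keep one such term for each $k$ in \eqref{eq:average}, and bound all the others by \eqref{eq:upper} and \eqref{eq:degree}. We get
\[
-\vartheta(1)\ip{x^\circ}{z^\circ}\le C\,\mathfrak h\,\frac{N\log N}g,\qquad\text{so}\qquad-\ip{x^\circ}{z^\circ}\le O(N^{-1/4+\epsilon}\mathfrak h).
\]
There are $O(N^\epsilon)$ elliptic points, so \eqref{eq:norm} and \eqref{eq:ibound} give $S\ge(\frac12-o(1))\mathfrak h$. In particular $S>0$. The proposition now follows from \eqref{eq:upper}, applied with $x'$ and $x$ in place of $y$ and $z$.
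\end{proof}

\section{Points of bounded degree}\label{sec:points}

\begin{proposition}\label{prop:flip}
For every $d$ there is a constant $\ell_0(d)$, independent of $\Delta$, with the following property. If $\ell>\ell_0(d)$ and $x\in Y(\Qbar)$ is a non-CM point of degree at most $d$, then $m(wx,x')$ is finite and prime to $\ell$ for some conjugate $x'$ of $x$.
\end{proposition}

\begin{proof}
Suppose that there is a sequence of counterexamples $(\Delta,\ell,x)$ with $\ell\to\infty$. The notation $o(\cdot)$ refers to this sequence, with $d$ and the parameters $t,R$ below held fixed. Let $\Omega$ be the set of conjugates of $x$. By assumption, $m(wx,y)\ge\ell$ for all $y\in\Omega$. Put
\[
S=|x^\circ|^2,\qquad D=\sum_{x'\in\Omega}x'^\circ\in J(\Q)\otimes\R,\qquad u(y)=\ip D{y^\circ}.
\]
On $\Omega$ the function $u$ takes the constant value $H=|D|^2/\#\Omega$, and $0\le H\le dS$. Let $E_n=CS\log(nN)/g$ be the bound of Proposition \ref{prop:mumford}. If $y\notin\Omega$ occurs in $T(n)x+T(n)wx$, each summand $\ip{x'^\circ}{y^\circ}$ of $u(y)$ is at most $E_n$. Hence
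\begin{equation}\label{eq:u}
u(y)\le dE_n,\qquad|\ip{x^\circ}{y^\circ}|\le|u(y)|+dE_n.
\end{equation}
By \eqref{eq:degree}, for each fixed $t>0$,
\begin{equation}\label{eq:error}
\sum_ne(nt)\deg T(n)\,E_n=o(N^{1/4}S).
\end{equation}

\emph{Step 1: bounds for $|u|$.} For $m\ge1$ put
\[
P_m=\sum_{m(x,y)=m}|u(y)|,\qquad P'_m=\sum_{m(wx,y)=m}|u(y)|.
\]
Apply Lemma \ref{lem:relations}(1) to $x^\circ$ and pair with $D$. By Lemma \ref{lem:m}(1),
\[
\sum_y\Big(t\,\vartheta\big(t\,m(x,y)\big)+t^{-1}\vartheta\big(m(wx,y)/t\big)\Big)u(y)=0.
\]
By \eqref{eq:theta}, the points of $\Omega$ contribute at most $dHN^{1/4}\big(t^{1/2}+(t\ell)^{-1/2}\big)/\sqrt8$. By \eqref{eq:u} and \eqref{eq:error}, the other positive terms contribute $o(N^{1/4}S)$. So the series converges absolutely, and the sum of the absolute values is twice the sum of the positive terms. This gives
\begin{equation}\label{eq:absolute}
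\sum_m\big(t\,\vartheta(tm)P_m+t^{-1}\vartheta(m/t)P'_m\big)\le N^{1/4}\big(d\,t^{1/2}H+o(S)\big).
\end{equation}
The lower bound in \eqref{eq:theta} now yields
\begin{align}
\sum_mm^{-1/2}e(tm)P_m&\le C\,d\,H+o(S),\label{eq:P}\\
\sum_mm^{-1/2}e(m/t)P'_m&\le C\,d\,t\,H+o(S).\label{eq:Pprime}
\end{align}

\emph{Step 2: $H=o(S)$.} We remove the small primes from the second relation. Let $Q$ be the product of the primes $p\le R$; we may assume $\ell>R$. Define $\Lambda_j$ by
\[
\sum_{j\mid Q^2}\Lambda_jj^{-s}=\prod_{p\mid Q,\ p\mid\Delta}\big(1-T(p)p^{-s}\big)\prod_{p\mid Q,\ p\nmid\Delta}\big(1-T(p)p^{-s}+p^{1-2s}\big).
\]
Then $\sum_{j\mid n}\Lambda_jT(n/j)$ equals $T(n)$ if $(n,Q)=1$, and $0$ otherwise. Use Lemma \ref{lem:relations}(2) with parameter $jt$, multiply by $\Lambda_j/j$, and sum over $j$. The resulting operator kills $D$ and is self-adjoint. Extending $u$ linearly to divisors, we get
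\begin{equation}\label{eq:sieved}
\sum_{(n,Q)=1}\frac{e(nt)}n\,u\big(T(n)x\big)=\sum_{j\mid Q^2}\frac1j\sum_n\frac{e(n/(jt))}n\,u\big(\Lambda_jT(n)wx\big).
\end{equation}

On the left, the point $x$ contributes at least $e(t)H=H-o(S)$. Every other point $y$ that occurs has $m(x,y)>R$. By \eqref{eq:P}, the left side is at least
\[
H-\zeta(2)\sum_{m>R}m^{-1}e(tm)P_m-o(S)\ge\big(1-CdR^{-1/2}\big)H-o(S).
\]
On the right, each $\Lambda_j$ is an integer multiple of some $T(j')$ with $j'\mid Q$. The Hecke relations give $T(j')T(n)\le O_R(1)\,T(j'n)$ as effective correspondences. By \eqref{eq:Pprime} with parameter $Q^3t$, the right side is at most
\[
O_R(1)\sum_mm^{-1}e\big(m/(Q^3t)\big)P'_m\le C_R\,d\,t\,H+o(S),
\]
where $C_R$ depends only on $R$. Choose $R$ with $CdR^{-1/2}\le\frac14$, and then $t$ with $C_Rdt\le\frac14$. Now \eqref{eq:sieved} gives $H=o(S)$.

\emph{Step 3: the contradiction.} Apply Lemma \ref{lem:relations}(1) with $t=1$ to $x^\circ$, and pair with $x^\circ$:
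\[
\sum_y\Big(\vartheta\big(m(x,y)\big)+\vartheta\big(m(wx,y)\big)\Big)\ip{x^\circ}{y^\circ}=0.
\]
By \eqref{eq:u}, \eqref{eq:error}, \eqref{eq:absolute} and Step 2, the points outside $\Omega$ contribute $o(N^{1/4}S)$. For $y\in\Omega$ we have $|\ip{x^\circ}{y^\circ}|\le S$, and $\vartheta(m)=o(N^{1/4})$ whenever $m\ge\ell$. Let $\Omega_0$ be the set of $y\in\Omega$ with $m(x,y)$ finite and prime to $\ell$. By \eqref{eq:theta},
\[
\sum_{y\in\Omega_0}m(x,y)^{-1/2}\ip{x^\circ}{y^\circ}=o(S).
\]
The set $\Omega_0$ is a class of a Galois-invariant equivalence relation on $\Omega$. So the sum is unchanged if $x$ is replaced by any $x'\in\Omega_0$. Summing over $x'$ gives
\[
\sum_{x',y\in\Omega_0}m(x',y)^{-1/2}\ip{x'^\circ}{y^\circ}=o(S).
\]
By Lemma \ref{lem:m}(2), the left side is at least $4^{-d^2}\sum_{y\in\Omega_0}|y^\circ|^2\ge4^{-d^2}S$. As $S>0$, this is a contradiction.
\end{proof}

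\begin{corollary}\label{cor:two}
Let $A$ be a non-CM $\OO$-surface over a number field $F$ of degree at most $d$. If $\ell>\ell_0(d)$ and $\ell\nmid\Delta$, then $A[\ell]$ has at most one $G_F$-stable $\OO$-submodule of order $\ell^2$.
\end{corollary}

\begin{proof}
Consider the $\OO$-surfaces over $\Qbar$ that are $\OO$-isogenous to $A$, modulo $\OO$-isogenies of degree prime to $\ell$. The only $\OO$-linear endomorphisms of $A_{\Qbar}$ are the integers, so these classes are the vertices of the Bruhat--Tits tree of $\operatorname{PGL}_2(\Q_\ell)$. The subgroup of $G_\Q$ that preserves the $\OO$-isogeny class of $A$ acts on this tree with finite orbits. It therefore fixes a point $o$ of the geometric realisation.

A $G_F$-stable submodule $C$ defines a point $x=(A,C)\in Y(F)$ and an oriented edge from $A$ to $A/C$. The point $wx$ defines the opposite edge. By Proposition \ref{prop:flip}, some Galois element reverses this edge. Its only fixed point is the midpoint of the edge, which must then be $o$. Thus $o$ determines $C$.
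\end{proof}

\section{Strong counterexamples}\label{sec:strong}

Let $(A/K,\ell)$ be a strong counterexample with $\ell\ge7$, and let $L$ be the field of definition of the endomorphisms of $A_{\Kbar}$. By \cite[Table 8]{FKRS}, the group $\Gal(L/K)$ has order at most $48$, and its elements have order $1$, $2$, $3$, $4$ or $6$.

We use two consequences of the irreducibility of $A[\ell]$, both of which appear in \cite{LV}. First, a polarisation over $K$ of minimal degree has degree prime to $\ell$. So $G_K$ acts through $\GSp_4(\F_\ell)$, with multiplier $\chi$. Second, a $G_K$-stable subring of $\End(A_{\Kbar})\otimes\F_\ell$ has no non-zero nilpotent ideal. Indeed, its radical acts faithfully and maps $A[\ell]$ into a proper submodule.

\subsection{Products and quaternionic multiplication}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $A_{\Kbar}$ is not isogenous to the square of a CM curve. There are two cases.

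Assume first that $\End(A_{\Kbar})$ is an order in an indefinite quaternion algebra $B$, possibly $M_2(\Q)$. The kernel of the reduced trace form on $\End(A_{\Kbar})\otimes\F_\ell$ is an ideal whose elements have square zero, so it vanishes. Hence $\ell$ divides neither the discriminant of $B$ nor the index of $\End(A_{\Kbar})$ in a maximal order $\OO$. There is then an isogeny of degree prime to $\ell$ from $A_L$ to a non-CM $\OO$-surface $A'$. By Morita equivalence, $A[\ell]\cong V_1\oplus V_2$ for two isomorphic $G_L$-modules of dimension $2$, and the lines of $V_i$ correspond to the $\OO$-submodules of $A'[\ell]$ of order $\ell^2$.

Assume next that $A_{\Kbar}$ is isogenous to a product of two non-isogenous curves. It then contains exactly two elliptic curves $E_1,E_2$, both defined over $L$. By irreducibility, $G_K$ exchanges them, and $A[\ell]=V_1\oplus V_2$ with $V_i=E_i[\ell]$. Conjugate CM curves are geometrically isogenous, so neither curve has CM. The lines of $V_i$ correspond to submodules of order $\ell^2$ for the non-CM $M_2(\Z)$-surface $E_i^2$.

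In both cases the $V_i$ are semisimple by Clifford's theorem, and the images $H_i\subset\GL(V_i)$ of $G_L$ are isomorphic groups. Suppose that $\ell$ divides their order. By Dickson's classification, both contain $\SL_2(\F_\ell)$. By Goursat's lemma, the image of the commutator subgroup of $G_L$ in $\PSL_2(\F_\ell)^2$ is the whole product or the graph of an isomorphism. Either way it contains an element whose two components have order $(\ell+1)/2$. A lift of this element has no eigenvalue in $\F_\ell$, contradicting (E).

So each $H_i$ has order prime to $\ell$, and hence has a subgroup of index at most $60$ contained in a Cartan subgroup. There is therefore an extension $F/L$ of degree at most $3600$ such that the image $G$ of $G_F$ is abelian and of order prime to $\ell$. By (E), $G$ is the union of the two subgroups $\{\sigma\in G:\sigma^{\ell-1}=1\text{ on }V_i\}$. A group is never the union of two proper subgroups, so some $V_i$ is a sum of two $G_F$-stable lines. Corollary \ref{cor:two} gives $\ell\le\ell_0(48\cdot3600\,d)$.
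\end{proof}

\subsection{Squares of CM elliptic curves}

\begin{proposition}\label{prop:necessary}
Let $(A/K,\ell)$ be a strong counterexample such that $A_{\Kbar}$ is isogenous to the square of a CM elliptic curve. If $\ell$ is large in terms of $K$, then $\ell\equiv5\pmod8$ or $\ell\equiv7\pmod{12}$.
\end{proposition}

\begin{proof}
We may assume that $\ell$ is unramified in $K$. By \cite[Theorem 6.6]{LV}, the projective image of $G_K$ has order at least $(\ell-1)/(12[K:\Q])$, which we may assume exceeds $48$.

The centre $Z$ of $\End(A_{\Kbar})$ is an imaginary quadratic order, and $Z/\ell Z$ is reduced. So $Z$ is maximal at $\ell$, and $G_L$ acts on $A[\ell]$ through $(Z/\ell Z)^\times$. If $Z/\ell Z$ were a field, (E) would force $G_L$ to act through $\F_\ell^\times$, and the projective image would have order at most $48$. Hence $Z/\ell Z\cong\F_\ell^2$. The idempotents give a decomposition $A[\ell]=W\oplus W'$ into planes on each of which $G_L$ acts by scalars. The planes are isotropic, since the Rosati involution exchanges the idempotents.

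By irreducibility, the stabiliser $G_0$ of $W$ has index $2$ in $G_K$ and acts irreducibly on $W$. As $W'\cong W^\vee\otimes\chi$, property (E) shows that the eigenvalues of each element of $G_0$ on $W$ lie in $\F_\ell$.

Suppose that $\ell\equiv11\pmod{12}$. The projective image of $G_0$ on $W$ has exponent dividing $\gcd(12,\ell-1)=2$. It is not cyclic, since $W$ is irreducible. So the image contains matrices $a,b$ such that $a$, $b$ and $ab$ have trace zero. Then $-\det a$, $-\det b$ and $-\det(ab)$ are all squares. This makes $-1$ a square, a contradiction.

Suppose that $\ell\equiv1\pmod8$, and let $\sigma\in G_K\setminus G_0$. In dual bases of $W$ and $W'$, the off-diagonal blocks of $\sigma$ are $a$ and $-\chi(\sigma)a^{-T}$ for some matrix $a$. So $\sigma^2$ has determinant $\chi(\sigma)^2$ on $W$, and its eigenvalues on both planes are $\chi(\sigma)\zeta^{\pm1}$ for some $\zeta$. One of $\sigma^4,\sigma^6$ lies in $G_L$, which gives $\zeta^{12}=1$. By (E), $\zeta\in\F_\ell$ and $\chi(\sigma)\zeta$ is a square. Since $8\mid\ell-1$, the element $\zeta$ is a square, and so is $\chi(\sigma)$. Such elements $\sigma$ generate $G_K$, which contradicts the surjectivity of $\chi$.
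\end{proof}

The following construction carries out a suggestion made in \cite[Remark 6.29]{LV}.

\begin{proposition}\label{prop:family}
For every prime $\ell\equiv7\pmod{12}$ there is a twist $A/\Q$ of $E^2$, where $E:y^2=x^3+1$, such that $(A,\ell)$ is a strong counterexample.
\end{proposition}

\begin{proof}
Let $\omega$ be a primitive cube root of unity, $M=\Q(\omega)$ and $\Gal(M/\Q)=\langle c\rangle$. In the group $\GL_2(\Z[\omega])\rtimes\langle c\rangle$ put
\[
a=\begin{pmatrix}\omega&0\\0&\omega^2\end{pmatrix},\qquad s=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad j=\begin{pmatrix}0&1\\-1&0\end{pmatrix}c,\qquad r=aj.
\]
Then $j$ commutes with $a$, we have $j^2=-1$, and $s$ inverts both $a$ and $j$. So $\langle r,s\rangle$ is dihedral of order $24$.

Write $\ell=\pi\bar\pi$ in $\Z[\omega]$ and put $\beta=\pi\sqrt{-3}$, of norm $3\ell$. The field $M(\beta^{1/2},\bar\beta^{1/2})$ is dihedral of degree $8$ over $\Q$ and cyclic over $\Q(\sqrt{-\ell})$. Compose it with a cubic extension of $\Q(\sqrt{-\ell})$ contained in a ring class field. The result is dihedral of degree $24$, is cyclic over $\Q(\sqrt{-\ell})$, and contains $M$. We obtain a surjection $\gamma:G_\Q\to\langle r,s\rangle$ that lifts $G_\Q\to\langle c\rangle$, such that $\gamma(\sigma)\in\langle r\rangle$ if and only if $\chi(\sigma)$ is a square.

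The matrix part $x_\sigma$ of $\gamma(\sigma)$ is a cocycle with values in $\operatorname{Aut}(E^2_{\Qbar})$. Let $A$ be the corresponding twist. Then $\sigma$ acts on $A[\ell]=E[\ell]^2$ by $\rho(\sigma)=x_\sigma\rho_E(\sigma)$, where $\rho_E$ is the action on $E[\ell]$.

We check (E). If $\sigma\in G_M$, then $x_\sigma\in\langle-1,a,s\rangle$ has order dividing $6$. It commutes with $\rho_E(\sigma)$, which lies in a split Cartan subgroup. So $\rho(\sigma)^{\ell-1}=1$. If $\sigma\notin G_M$, then $\rho_E(\sigma)$ has trace zero, and
\[
\rho(\sigma)^2=-\chi(\sigma)\gamma(\sigma)^2.
\]
When $\gamma(\sigma)=r^k$, the integer $k$ is odd, and this equals $\chi(\sigma)a^{2k}$ with $\chi(\sigma)$ a square. Otherwise it equals $-\chi(\sigma)$, which is a square because $\ell\equiv3\pmod4$. In both cases the eigenvalues of $\rho(\sigma)^2$ are squares in $\F_\ell$, as required.

Finally, let $\psi,\psi'$ be the characters of $G_M$ on $E[\pi]$ and $E[\bar\pi]$. The planes $E[\pi]^2$ and $E[\bar\pi]^2$ are irreducible under $G_M$, because they are so under $\langle a,s\rangle$. Their determinants differ by $(\psi/\psi')^2$. As $E$ has good ordinary reduction at $\ell$, this character equals $\chi^{\pm2}\ne1$ on inertia at $\pi$. So the planes are not isomorphic. They are exchanged by $G_\Q$, and hence $A[\ell]$ is irreducible.
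\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $\End(A_{\Kbar})\otimes\Q$ is neither $\Q$ nor a real quadratic field, then either Theorem \ref{thm:main} applies or this algebra is a quartic CM field. The second case is excluded for large $\ell$ by \cite[Theorem 6.1]{LV}. The congruences follow from Proposition \ref{prop:necessary}. The examples over $\Q$ are given by \cite[Proposition 6.28]{LV} and Proposition \ref{prop:family}.
\end{proof}

\subsection{Arbitrary endomorphism rings}

\begin{proof}[Proof of Theorem \ref{thm:rest}]
Suppose that $(A,\ell)$ is a strong counterexample, and let $G\subset\GSp_4(\F_\ell)$ be generated by the Galois image and the scalars. In both cases $K$ has a place above $\ell$ of odd ramification index. So the quadratic character $\varepsilon=\chi^{(\ell-1)/2}$ is non-trivial, and the multiplier is surjective on $G$.

An irreducible group $G$ with property (E) and surjective multiplier has reducible intersection with $\Sp_4(\F_\ell)$ \cite[Theorem A.1]{LV}; for $\ell=7$ see \cite[Theorem 3.2 and Remark 3.4]{LV}. Hence $\ker\varepsilon$ acts reducibly on $A[\ell]$. By Clifford's theorem, $A[\ell]$ is induced from $\ker\varepsilon$, so that
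\[
A[\ell]\cong A[\ell]\otimes\varepsilon.
\]

(1) Let $\theta$ be the fundamental character of level one of the inertia group $I_v$, so that $\chi=\theta^e$ on $I_v$. Since $e$ is odd, $\varepsilon=\theta^{(\ell-1)/2}$ on $I_v$. By Raynaud's theorem, every one-dimensional constituent of the $I_v$-module $A[\ell]$ is $\theta^k$ with $0\le k\le e$; see \cite[Corollaire 3.4.4]{Ray}, and \cite[Remark 6.5]{LV} for the semistable case.

The group $I_v$ acts on the semisimplification through a cyclic group. By (E), a generator has an eigenvalue in $\F_\ell$, so there is a one-dimensional constituent $\theta^k$. Then $\theta^k\varepsilon$ is another. Thus two integers in $[0,e]$ differ by $(\ell-1)/2$ modulo $\ell-1$, contradicting $e<(\ell-1)/2$.

(2) As $\ell\equiv3\pmod4$, \cite[Theorem 3.2 and Lemmas 4.12, 4.13]{LV} show that, in a suitable basis, every element of $G$ has the form
\[
\mu\begin{pmatrix}a&0\\0&a^{-T}\end{pmatrix}\qquad\text{or}\qquad\mu\begin{pmatrix}0&a\\a^{-T}&0\end{pmatrix},
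\]
with multiplier $\mu^2$ or $-\mu^2$ respectively. Here $a$ is diagonal or anti-diagonal, and the product of its non-zero entries is a square. All these matrices have order dividing $\ell-1$. Let $W,W'$ be the two coordinate planes. Their stabiliser is $G_F$, where $F=K(\sqrt{-\ell})$. Consider the character $\psi=\det a=\chi^{-1}\det_W$ of $G_F$. Conjugation by $G_K\setminus G_F$ inverts $\psi$, and the order of $\psi^2$ divides the odd number $(\ell-1)/2$.

We claim that $\psi^2$ is unramified. Away from $\ell$, the eigenvalues of inertia on the Tate module are roots of unity of degree at most $4$. Their orders divide $120$, which is prime to $(\ell-1)/2$. At a place above $\ell$ the extension $F/K$ is ramified, so some element of inertia lies outside $G_F$. This element inverts $\psi^2$ and centralises tame inertia, which forces $\psi^2$ to be trivial on inertia. This proves the claim, and the hypothesis on the class number gives $\psi^2=1$.

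Since $-1$ is not a square, it follows that $\psi=1$ when $a$ is diagonal and $\psi=-1$ when $a$ is anti-diagonal. Therefore $W\cong W\otimes\psi\cong W'$ as $G_F$-modules, and the induced module $A[\ell]$ is not absolutely irreducible. But $G$ has exponent dividing $\ell-1$, so $\F_\ell$ is a splitting field for it. Hence $A[\ell]$ is reducible, a contradiction.
\end{proof}

\end{document}
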